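\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Picard groups of star products and symmetries of formal Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\jt}{\tilde{\mathfrak{t}}}
\newcommand{\jd}{\tilde{\mathfrak{d}}}
\newcommand{\jc}{\tilde{\mathfrak{c}}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fl}{[[\lambda]]}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\PicN}{\mathrm{Pic}^{\nabla}}
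\newcommand{\Bim}{\mathrm{EBim}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\FDiff}{\mathrm{FDiff}}
\newcommand{\Sympl}{\mathrm{Sympl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We compute the Picard group of an arbitrary star product on an arbitrary
Poisson manifold, including its multiplication. It is a group of symmetries
of the associated formal Poisson structure, built from diffeomorphisms and
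line bundles with connection, divided by an explicit group of Moser flows.
As applications, we determine the kernel of the classical limit map with no
assumption on the star product, obtain a closed formula in the symplectic
case, and show that the Picard group can be a non-split extension of its
classical limit.
\end{abstract}

\section{Introduction}

Deformation quantization turns the functions on a manifold into a
noncommutative algebra \cite{BFFLS}, and the formality theorem \cite{Kon}
classifies the resulting algebras by formal Poisson structures. One would
therefore like to express the invariants of a deformed algebra in terms of
Poisson geometry. The aim of this paper is to do so for the Picard group,
the group of isomorphism classes of invertible bimodules.

Let $\A=C^\infty(M)$ be the algebra of complex-valued functions on a manifold
$M$, and let $\A_\star=(\A\fl,\star)$ be a star-product algebra quantizing a
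Poisson tensor $\sigma$. Setting $\lambda=0$ gives a homomorphism
\begin{equation}\label{eq:cl}
 \cl_*:\Pic(\A_\star)\longrightarrow \Pic(\A)=H^2(M,\Z)\rtimes\Diff(M).
\end{equation}
Bursztyn and Waldmann \cite{BW} found the image of $\cl_*$ for symplectic
$\sigma$. They also proved \cite[Thm.~7.1]{BW} that the kernel is in
bijection with
\begin{equation}\label{eq:BW}
 \frac{H^1_\sigma(M,\C)}{2\pi i\,H^1_\sigma(M,\Z)}
 +\lambda H^1_\sigma(M,\C)\fl ,
\end{equation}
under three assumptions on $\star$: Casimir functions lift to central
elements, Poisson vector fields lift to derivations, and the second lift is
compatible with inner automorphisms.

The image for general $\sigma$ follows from the later theorem of Bursztyn,
Dolgushev and Waldmann \cite{BDW}, according to which a line bundle $L$ acts
on equivalence classes of formal Poisson structures as the $B$-field
$2\pi i\,c_1(L)$; see \cite{BOW} for the corresponding Morita theory of
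formal Poisson structures. The theory of Deligne groupoids
\cite{DR,Ye12,Ye15}, applied to the formality morphism, describes the
self-equivalences of $\star$ modulo conjugation by elements $1+O(\lambda)$,
a group which surjects onto the kernel. These results concern the two ends of
the extension
\begin{equation}\label{eq:ext}
 1\longrightarrow\ker(\cl_*)\longrightarrow\Pic(\A_\star)
 \longrightarrow\mathrm{im}(\cl_*)\longrightarrow 1 .
\end{equation}
As far as we know, the group in the middle has not been computed for general
Poisson manifolds.

Our answer is as follows. Let $\PicN(M)$ be the group of line bundles with
formal connection, and let $\Aut(\A\fl)$ be the automorphism group of the
undeformed algebra. The group
\[
 \G=\PicN(M)\rtimes\Aut(\A\fl)
\]
acts on formal Poisson structures, the curvature serving as a $B$-field. Let
$\G_\pi$ be the stabilizer of $\pi$. The effect of a connection on the
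trivial bundle can be undone by a Moser flow, and the elements of $\G_\pi$ so
obtained generate a subgroup $\I_\pi$. We prove (Theorem~\ref{thm:main}) that
for \emph{every} star product $\star$, with Kontsevich class $[\pi]$, there
is an isomorphism of groups
\begin{equation}\label{eq:main}
 \Pic(\A_\star)\;\cong\;\G_\pi/\I_\pi
\end{equation}
compatible with classical limits. More generally, we describe all equivalence
bimodules between any two star products on $M$, together with their tensor
products.

On the level of orbits this gives back the theorem of \cite{BDW}. For the
kernel it gives a formula which needs none of the three assumptions above,
includes the group law, and reduces to \eqref{eq:BW} for
$\pi=i\lambda\sigma$. In the symplectic case, \eqref{eq:main} identifies
$\Pic(\A_\star)$ with the group of pairs $((L,\nabla),\varphi)$ such that
\[
 \omega-\varphi_*\omega=\mathrm{curv}(\nabla),\qquad \omega=\pi^{-1}.
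\]
Two examples illustrate the general case. On $S^2\times\R$ we find a star
product with injective $\cl_*$ although $H^1_\sigma(M,\C)$ is infinite
dimensional, so \eqref{eq:BW} fails without its assumptions. On the
three-torus we show that \eqref{eq:ext} need not split.

Several ingredients of the proof come from earlier work. We globalize
formality as in \cite{Kon,CFT,Dol}. Twisting a jet resolution by scalar forms
goes back to Fedosov \cite{Fed} and was used for gerbes in \cite{BGNT}. The
Moser flows are the semiclassical Seiberg--Witten maps of \cite{JSW}, which
also underlie \cite{BDW}. The quotient $\G_\pi/\I_\pi$ is modeled on the
relation between gauge transformations, bisections and geometric Picard
groups in \cite{BF}. What has to be added is control of compositions. The
equivariance of formality under diffeomorphisms and line bundles is known for
equivalence classes, and we need it for arrows.

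Section~\ref{sec:prelim} states the results we use, and
Section~\ref{sec:sym} introduces $\G_\pi$ and $\I_\pi$. In
Section~\ref{sec:form} we turn formality into an equivalence between two
groupoids which incorporate line bundles and diffeomorphisms. These groupoids
are identified in Sections~\ref{sec:quant} and~\ref{sec:class}. The main
theorem and its applications are in Section~\ref{sec:pic}.

\section{Preliminaries on bimodules and Maurer--Cartan elements}
\label{sec:prelim}

The manifold $M$ is connected, of dimension $m$. Tensors have complex
coefficients, differential operators have locally bounded order, and star
products are bidifferential with unit $1$. Algebras, their morphisms and
their bimodules are taken over $\C$ or $\C\fl$.

\subsection{Equivalence bimodules over star products}

Let $\Bim(\star',\star)$ be the set of isomorphism classes of
$(\A_{\star'},\A_\star)$-equivalence bimodules. These are the arrows
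$\star\to\star'$ of the \emph{Picard groupoid}, composed by tensor product.
An isomorphism $T:\A_\star\to\A_{\star'}$ defines an arrow $[T]$, namely
$\A_\star$ with left action through $T^{-1}$. We write elements of
$\Pic(\A)$ as $[L]\varphi$, with $L$ a line bundle and $\varphi\in\Diff(M)$.
We use the following facts from \cite[Secs.~2 and 3]{BW}.
\begin{enumerate}
\item[B1)] Reduction modulo $\lambda$ gives maps
 $\cl_*:\Bim(\star',\star)\to\Pic(\A)$ which respect tensor products.
\item[B2)] Any $(\star',\star)$-bimodule deformation of $\Gamma^\infty(L)$
 is an equivalence bimodule. (As a right module it is finitely generated,
 projective and full, and its endomorphism algebra deforms $\A$. The left
 action maps $\A_{\star'}$ to this algebra bijectively modulo $\lambda$,
 hence bijectively.)
\item[B3)] An arrow with trivial classical limit equals $[T]$ for some
 $T=\id+O(\lambda)$. An automorphism $T$ has $[T]=1$ exactly when it is inner.
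\end{enumerate}
The coefficients $T_r$ of an equivalence $T=\id+O(\lambda)$ are differential
operators, cf.\ \cite{GR}. Indeed, by induction the Hochschild coboundary of
$T_r$ is a symmetric bidifferential cocycle, so $T_r$ differs from a
differential operator by a derivation.

\subsection{Deligne groupoids}

A \emph{filtered DGLA} is a differential graded Lie algebra $\fg$ in degrees
$\geq-1$ with a complete filtration $\fg=F^1\supseteq F^2\supseteq\cdots$ by
subcomplexes such that $[F^p,F^q]\subseteq F^{p+q}$. An $L_\infty$-morphism
$K$ is \emph{filtered} if
$K_n(F^{p_1},\dots,F^{p_n})\subseteq F^{p_1+\dots+p_n}$. It is a
\emph{filtered quasi-isomorphism} if, in addition, $K_1$ is a
quasi-isomorphism on each $F^p$.

For a Maurer--Cartan element $x$ put $d_x=d+[x,\cdot\,]$. The gauge group
$\exp(\fg^0)$ acts by
\[
 e^\xi\cdot x=x-\frac{e^{\ad\xi}-1}{\ad\xi}(d_x\xi),
\]
so $e^\xi$ fixes $x$ if and only if $d_x\xi=0$. The bracket
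$\{f,g\}_x=[d_xf,g]$ makes $\fg^{-1}$ a pronilpotent Lie algebra, and
$d_x:\fg^{-1}\to\fg^0$ is a homomorphism. Thus $N_x=\exp(d_x\fg^{-1})$ is a
subgroup of the stabilizer, and $gN_xg^{-1}=N_{g\cdot x}$.

\begin{definition}
The \emph{reduced Deligne groupoid} $\Del(\fg)$ has the Maurer--Cartan
elements as objects. Its arrows $x\to x'$ are the cosets $gN_x$ with
$g\cdot x=x'$.
\end{definition}

This groupoid is naturally isomorphic to the fundamental groupoid of the
Maurer--Cartan simplicial set of $\fg$; see \cite{Hin}, and
\cite[Thm.~1.1]{Ber} together with its extension to complete algebras in that
paper. The simplicial set is functorial for filtered $L_\infty$-morphisms,
and filtered quasi-isomorphisms induce weak equivalences
\cite[Thm.~1.1]{DR}. We need only the following consequence.

\begin{theorem}[\cite{Hin,Ber,DR}]\label{thm:GM}
$\Del$ extends from DGLA morphisms to a product-preserving functor on
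filtered $L_\infty$-morphisms. It takes filtered quasi-isomorphisms to
equivalences of groupoids.
\end{theorem}

A \emph{path} will mean a family which is polynomial in $t$ modulo each $F^p$.

\begin{lemma}\label{lem:path}
Let $g_t$ be a path in $\exp(\fg^0)$ with $g_0=1$. If $g_t^{-1}\dot g_t$ or
$\dot g_tg_t^{-1}$ equals $d_xf_t$ for a path $f_t$ in $\fg^{-1}$, then
$g_1\in N_x$.
\end{lemma}
\begin{proof}
Integrate $f_t$ in the group $\exp(\fg^{-1},\{\,,\}_x)$ and apply the
homomorphism induced by $d_x$.
\end{proof}

\subsection{Local formality}

For $k\geq-1$, let $\cT^k$ be the sheaf of $(k+1)$-vector fields, and let
$\cD^k$ be the sheaf of polydifferential operators with $k+1$ arguments which
vanish when an argument is constant. We give $\cD$ the Gerstenhaber bracket,
with signs such that
\[
 [P,f]=P(f),\qquad [C,f]=C(f,\cdot\,)-C(\,\cdot,f)
 \qquad (f\in\cD^{-1},\ P\in\cD^0,\ C\in\cD^1).
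\]
The differential $\partial$ is the bracket with the pointwise product. On
$\cT$ we take $\partial=0$ and the Schouten bracket, with
$[X,\cdot\,]=\Lie_X$ and $[\pi,f]=\pi^\sharp df$, where
$\pi^\sharp a=\pi(a,\cdot\,)$.

\begin{theorem}[\cite{Kon}, see also {\cite[Sec.~2.2]{BDW}}]\label{thm:K}
For the algebra $\C[[y^1,\dots,y^m]]$ there is a $\mathrm{GL}_m$-equivariant
$L_\infty$-morphism $U$ from $\cT$ to $\cD$, whose components $U_n$ have
degree $1-n$ and are polydifferential with constant coefficients, such that:
\begin{enumerate}
\item $U_1$ is the Hochschild--Kostant--Rosenberg map, which is a
 quasi-isomorphism already on elements with constant coefficients;
\item for $n\geq2$, $U_n$ vanishes if all arguments are vector fields, if one
 argument is a linear vector field, or if one argument is a constant function.
\end{enumerate}
\end{theorem}

\section{Symmetries of formal Poisson structures}\label{sec:sym}

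A \emph{formal Poisson structure} is a series
$\pi\in\lambda\Gamma^\infty(\wedge^2TM)\fl$ with $[\pi,\pi]=0$. The
\emph{formal diffeomorphisms} $\Phi=e^X$, for
$X\in\lambda\Gamma^\infty(TM)\fl$, form a group $\FDiff(M)$ which acts on
tensors by $e^{\Lie_X}$. Diffeomorphisms act by push-forward, and
$\Aut(\A\fl)=\FDiff(M)\rtimes\Diff(M)$. The additive group of closed forms
$B\in\Omega^2(M)\fl$ acts on formal Poisson structures \cite{SW,BDW} by
\begin{equation}\label{eq:tau}
 \tau_B\pi=\pi(1-B\pi)^{-1},
\end{equation}
in terms of the matrices $\pi(dx^i,dx^k)$ and $B(\partial_i,\partial_k)$.

\subsection{Line bundles with formal connections}

A \emph{formal connection} $\nabla$ on a line bundle $L$ is the sum of a
connection and an element of $\lambda\Omega^1(M)\fl$. Isomorphisms of pairs
$(L,\nabla)$ are allowed to be formal series of bundle maps. The isomorphism
classes form an abelian group $\PicN(M)$. For $\ell=[L,\nabla]$ we put
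\[
 B_\ell=-\mathrm{curv}(\nabla),\qquad\text{so that}\quad
 [B_\ell]=2\pi i\,c_1(L).
\]
For $a\in\Omega^1(M)\fl$, let $\ell_a$ be the class of the trivial bundle
with connection $d+a$. Then $B_{\ell_a}=-da$, and $\ell_a=1$ if and only if
$a$ belongs to
\[
 \Lambda=\{u^{-1}du \mid u\in\A\fl\text{ invertible}\}.
\]
This group consists of the closed forms with class in $2\pi iH^1(M,\Z)$.

The group $\Aut(\A\fl)$ acts on $\PicN(M)$ through its action on transition
functions $g_{\alpha\beta}$ and connection forms $\theta_\alpha$. For
$\Phi=e^X$ we have
\begin{equation}\label{eq:flux}
 \Phi(\ell)=\ell\,\ell_a,\qquad a=-\int_0^1e^{t\Lie_X}i_XB_\ell\,dt .
\end{equation}
To see this, put $f_\alpha=\int_0^1e^{tX}(i_X\theta_\alpha)\,dt$. Cartan's
formula gives $\Phi\theta_\alpha=\theta_\alpha+a+df_\alpha$, and
$\theta_\beta-\theta_\alpha=g_{\alpha\beta}^{-1}dg_{\alpha\beta}$ gives
$\Phi g_{\alpha\beta}=g_{\alpha\beta}e^{f_\beta-f_\alpha}$.

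\begin{definition}
Let $\G=\PicN(M)\rtimes\Aut(\A\fl)$. Each element is uniquely a product
$\gamma=\Phi\ell\varphi$ with $\Phi\in\FDiff(M)$, $\ell=[L,\nabla]$ and
$\varphi\in\Diff(M)$. We set
\[
 \gamma\pi=\Phi\,\tau_{B_\ell}(\varphi_*\pi),\qquad
 \cl(\gamma)=[L]\varphi\in\Pic(\A),
\]
and write $\G_\pi$ for the stabilizer of $\pi$.
\end{definition}

Since curvature and formula \eqref{eq:tau} are natural under $\Aut(\A\fl)$,
this is an action of $\G$. The map $\cl$ is a homomorphism.

\subsection{Inner symmetries}

Given $\pi$ and $a\in\Omega^1(M)\fl$, let $h_{a,\pi}\in\FDiff(M)$ be the
value at $t=1$ of the solution of
\begin{equation}\label{eq:moser}
 \dot h_t=(\pi_t^\sharp a)\circ h_t,\qquad h_0=\id,\qquad
 \pi_t=\tau_{-t\,da}\pi .
\end{equation}
Moser's argument shows that $h_{a,\pi}\pi=\ell_a\pi$; this is also contained
in the proof of Lemma~\ref{lem:rules}. If $a$ is closed, then
$h_{a,\pi}=e^{\pi^\sharp a}$.

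\begin{definition}
The group $\I_\pi\subseteq\G_\pi$ of \emph{inner symmetries} is generated by
the elements $h_{a,\pi}^{-1}\ell_a$, for $a\in\Omega^1(M)\fl$.
\end{definition}

\section{Formality with line bundles and diffeomorphisms}\label{sec:form}

\subsection{Jet resolutions}

Let $J$ be the bundle of infinite jets of functions. In a chart, its sections
are power series in $y$ with coefficients smooth in $x$. The jet of $f$ is
the Taylor series $jf=f(x+y)$, and the canonical flat connection is
\[
 D=dx^i\,(\partial_{x^i}-\partial_{y^i}).
\]
We write $\ev$ for evaluation at $y=0$.

Let $\cC$ stand for $\cT$ or $\cD$. Its jets $J\cC$ are the fiberwise
polyvector fields or polydifferential operators on $J$. In a chart,
$\cC=C^\infty\otimes V$ and $J\cC=J\otimes V$, where $V$ is the complex of
elements with constant coefficients. Here $\partial$ acts only on $V$, and
$D$ acts only on $J$. Let $\cC_{\leq p}$ be the subcomplex consisting of all
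elements of degree $<p$ and the $\partial$-cocycles of degree $p$.

By the formal Poincar\'e lemma, $(\Omega^\bullet(J\cC^k),D)$ is a fine
resolution of the fine sheaf $\cC^k$, and the same holds for the truncations.
Hence, on $M$, the $D$-flat sections are jets, and the $D$-closed forms of
positive degree are exact. In particular, a $D$-closed one-form has a unique
primitive annihilated by $\ev$.

For $n\geq1$ we define, in each total degree,
\begin{equation}\label{eq:filt}
 F^n\fc=\prod_{r\geq0}\lambda^r\,\Gamma^\infty(\cC_{\leq 2r-n}),\qquad
 F^n\jc=\prod_{r\geq0}\lambda^r\,\Omega^\bullet(M,J\cC_{\leq 2r-n}).
\end{equation}
Since $[\cC_{\leq p},\cC_{\leq q}]\subseteq\cC_{\leq p+q}$, we obtain
filtered DGLAs $\fc=F^1\fc$ and $\jc=F^1\jc$, with differentials $\partial$
and $D+\partial$. We call them $\ft,\jt$ for $\cC=\cT$ and $\fd,\jd$ for
$\cC=\cD$. By the previous paragraph $j:\fc\to\jc$ is a filtered
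quasi-isomorphism, so
\begin{equation}\label{eq:j}
 j:\Del(\fc)\longrightarrow\Del(\jc)\quad\text{is an equivalence.}
\end{equation}

The Maurer--Cartan elements of $\ft$ and $\fd$ are the formal Poisson
structures and the star products (minus the pointwise product). The gauge
transformations are the formal diffeomorphisms and the equivalences,
respectively. The reason for choosing \eqref{eq:filt} instead of the
$\lambda$-adic filtration is that it admits functions of order $\lambda^0$:
\[
 \fc^{-1}=\A\fl,\qquad \jc^{-1}=\Gamma^\infty(J)\fl,\qquad
 \jc^0=\lambda\Gamma^\infty(J\cC^0)\fl\oplus\Omega^1(M,J)\fl .
\]
The last summand is an abelian ideal of $\jc^0$. So each gauge transformation
of $\jc$ is uniquely a product $g=Te^\beta$, with $T=\id+O(\lambda)$ a
fiberwise operator and $\beta\in\Omega^1(M,J)\fl$. Products and logarithmic
derivatives are given by
\begin{equation}\label{eq:prod}
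 T'e^{\beta'}\,Te^\beta=T'T\,e^{T^{-1}\beta'+\beta},\qquad
 g^{-1}\dot g=W+\dot\beta+W\beta\quad\text{with }W=T^{-1}\dot T .
\end{equation}

\begin{lemma}\label{lem:gauge}
Let $x,x'$ be Maurer--Cartan elements of $\fc$, and let
$B\in\Omega^2(M)\fl$ be closed. Write $\{\,,\}$ for the fiberwise Poisson
bracket or star commutator defined by $jx$. Then
$Te^\beta\cdot(jx+B)=jx'$ if and only if $T$ carries the fiberwise structure
$jx$ to $jx'$ and
\begin{equation}\label{eq:gauge}
 T^{-1}\circ D\circ T=D+\{\beta,\cdot\,\},\qquad
 D\beta+\tfrac12\{\beta,\beta\}=B .
\end{equation}
\end{lemma}
\begin{proof}
We have $d_{jx}\beta=D\beta-\{\beta,\cdot\,\}$ and
$[\beta,\{\beta,\cdot\,\}]=-\{\beta,\beta\}$, and all further brackets with
$\beta$ vanish. Therefore
\[
 e^\beta\cdot(jx+B)=jx+\{\beta,\cdot\,\}
 +\bigl(B-D\beta-\tfrac12\{\beta,\beta\}\bigr).
\]
Now apply $T$ and compare the components of form degree $0$, $1$ and $2$.
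\end{proof}

\subsection{Adding line bundles}

The scalar forms $\fz=\Omega^\bullet(M)\fl\subseteq\Omega^\bullet(M,J)\fl$ are
a central subcomplex of both $\jt$ and $\jd$. Call a filtered DGLA
\emph{marked} if it contains $\fz$ as a central filtered subcomplex. Call a
filtered $L_\infty$-morphism $K$ \emph{marked} if $K_1$ is the identity on
$\fz$ and the higher $K_n$ vanish when an argument lies in $\fz$.

In a marked DGLA $\fg$, the shift $x\mapsto x+B$ by a closed two-form
commutes with the gauge action, and $N_{x+B}=N_x$. A one-form $a$ gives a
central gauge transformation $e^a:x\to x-da$.

\begin{definition}
For marked $\fg$, let $\sP(\fg)$ be the groupoid with the same objects as
$\Del(\fg)$ whose arrows $x\to x'$ are the pairs $(\ell,g)$, with
$\ell\in\PicN(M)$ and $g:x+B_\ell\to x'$ in $\Del(\fg)$, modulo
\begin{equation}\label{eq:rel}
 (\ell\,\ell_a,g)\sim(\ell,g\,e^a),\qquad a\in\Omega^1(M)\fl .
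\end{equation}
Composition is $(\ell',g')(\ell,g)=(\ell'\ell,g'g)$.
\end{definition}

Every arrow has an underlying class $[L]\in H^2(M,\Z)$. If we fix $\ell$ over
$[L]$, the arrows $x\to x'$ with this class form the set
\begin{equation}\label{eq:arrows}
 \mathrm{Hom}_{\Del(\fg)}(x+B_\ell,x')\,/\,e^{\Lambda}.
\end{equation}

\begin{lemma}\label{lem:marked}
The groupoid $\sP(\fg)$ is functorial for marked morphisms, and the induced
functors preserve $[L]$. Marked filtered quasi-isomorphisms induce
equivalences.
\end{lemma}
\begin{proof}
Addition $\fz\times\fg\to\fg$ is a DGLA morphism, and it intertwines
$\id\times K$ with $K$ whenever $K$ is marked. By Theorem~\ref{thm:GM},
$\Del(K)$ therefore commutes with shifts and sends $e^a$ to $e^a$. So
$(\ell,g)\mapsto(\ell,\Del(K)g)$ is a well-defined functor. The last claim
follows from Theorem~\ref{thm:GM} and \eqref{eq:arrows}.
\end{proof}

A \emph{splitting} is a bundle map $s:T^*M\to J$ with $s(dx^i)=y^i+O(y^2)$.
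Splittings form a nonempty affine space on which $\Diff(M)$ acts affinely. A
splitting identifies $J$ with the completed symmetric algebra of $T^*M$. In a
local frame we then have $D=d+A$, where $A$ is a Maurer--Cartan one-form with
values in formal vector fields. Following \cite{Kon,Dol}, we twist $U$ by $A$:
\begin{equation}\label{eq:Ks}
 K^s_n(\xi_1,\dots,\xi_n)=\sum_{p\geq0}\frac1{p!}\,
 U_{n+p}(\underbrace{A,\dots,A}_{p},\xi_1,\dots,\xi_n).
\end{equation}
The sum is finite, since $A$ has form degree one.

\begin{lemma}\label{lem:Ks}
Formula \eqref{eq:Ks} defines a marked filtered quasi-isomorphism
$K^s:\jt\to\jd$, and $\varphi_*K^s=K^{\varphi_*s}\varphi_*$ for
$\varphi\in\Diff(M)$.
\end{lemma}
\begin{proof}
We use the three vanishing properties in Theorem~\ref{thm:K}. By the first,
$U$ sends $A$ to $A$, so the twisted differentials are $D$ and $D+\partial$.
A change of frame conjugates $A$ and adds a form with values in linear vector
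fields. By equivariance and the second property, $K^s$ is thus globally
defined and natural in $s$. By the third, it is the identity on $\fz$, and
its higher components vanish there.

If $\xi_i$ has values in $J\cT^{k_i}$, the $p$-th term of \eqref{eq:Ks} has
values in $J\cD^{k}$ with $k=\sum k_i+1-n-p$. So $k<\sum k_i$ except for the
term $U_1(\xi_1)$, which is a $\partial$-cocycle. Hence $K^s$ is filtered.
Finally, filter $\Omega^\bullet(M,J\cC_{\leq q})$ by form degree. This
filtration is finite, and on its graded pieces $K^s_1$ induces the
quasi-isomorphism $U_1$. Thus $K_1^s$ is a quasi-isomorphism on each factor
of \eqref{eq:filt}.
\end{proof}

\subsection{Adding diffeomorphisms}

The group $\Diff(M)$ acts on $\jc$ and on $\PicN(M)$, hence on $\sP(\jc)$.
Let $\sP^+(\jc)$ be the crossed product. Its arrows $x\to x'$ are the pairs
$(\mu,\varphi)$ with $\mu:\varphi_*x\to x'$ in $\sP(\jc)$, composed by
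\[
 (\mu',\varphi')(\mu,\varphi)=(\mu'\circ\varphi'_*\mu,\ \varphi'\varphi).
\]
Since diffeomorphisms move the splitting, we have to compare the functors
$K^s:\sP(\jt)\to\sP(\jd)$ coherently. On isomorphism classes of objects, the
independence of such choices is proved in \cite{BDW}.

\begin{lemma}\label{lem:eta}
There are natural isomorphisms $\eta_{s,s'}:K^s\Rightarrow K^{s'}$, with
trivial underlying line bundle, such that
\[
 \eta_{s',s''}\,\eta_{s,s'}=\eta_{s,s''},\qquad
 \varphi_*\bigl(\eta_{s,s'}(x)\bigr)
 =\eta_{\varphi_*s,\varphi_*s'}(\varphi_*x).
\]
\end{lemma}
\begin{proof}
Let $\mathbf s=(s_0,\dots,s_n)$ be splittings, and let
$S=\{t\in\R^{n+1}\mid\sum t_i=1\}$. Define $\jd_S$ as in \eqref{eq:filt},
using smooth forms on $S\times M$ and the pull-back of $(J\cD,D)$. It is
marked by the forms pulled back from $M$. By the Poincar\'e lemma along $S$,
the pull-back $q:\jd\to\jd_S$ is a marked filtered quasi-isomorphism. The
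restrictions $r_i:\jd_S\to\jd$ to the vertices of $S$ satisfy $r_iq=\id$.

As $\sP(q)$ is an equivalence, there is a unique natural isomorphism
$\epsilon_{ik}:\sP(r_i)\Rightarrow\sP(r_k)$ which is the identity on the
objects $q(x)$. Explicitly, $\epsilon_{ik}(z)=r_k(g)\,r_i(g)^{-1}$ for any
gauge transformation $g:q(x)\to z$. This formula shows that the line bundle
is trivial, that $\epsilon_{kl}\epsilon_{ik}=\epsilon_{il}$, and that
$\epsilon$ is compatible with diffeomorphisms and with restriction to the
faces of $S$.

Apply \eqref{eq:Ks} on $S\times M$ to the family of splittings $\sum t_is_i$,
including the $dt$-components of $A$, and precompose with the pull-back from
$M$. As in Lemma~\ref{lem:Ks}, we get a marked morphism
$K^{\mathbf s}:\jt\to\jd_S$. It is compatible with faces and diffeomorphisms,
and $r_iK^{\mathbf s}=K^{s_i}$. Put
$\eta_{s,s'}(x)=\epsilon_{01}(K^{(s,s')}x)$. The second identity is then
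clear, and the first follows by evaluating
$\epsilon_{12}\epsilon_{01}=\epsilon_{02}$ at $K^{(s,s',s'')}x$.
\end{proof}

\begin{proposition}\label{prop:form}
For each splitting $s$, the functor $K^s$ extends to an equivalence
$\mathcal K:\sP^+(\jt)\to\sP^+(\jd)$ which preserves $[L]$ and $\varphi$.
\end{proposition}
\begin{proof}
For $(\mu,\varphi):x\to x'$ put
\[
 \mathcal K(\mu,\varphi)
 =\bigl(K^s(\mu)\circ\eta_{\varphi_*s,s}(\varphi_*x),\ \varphi\bigr).
\]
This makes sense because $\varphi_*K^sx=K^{\varphi_*s}\varphi_*x$. Write
$s_1=\varphi'_*s$ and $s_2=\varphi'_*\varphi_*s$. By Lemma~\ref{lem:eta}, the
first component of $\mathcal K(\mu',\varphi')\mathcal K(\mu,\varphi)$ is
\[
 K^s(\mu')\,\eta_{s_1,s}\,K^{s_1}(\varphi'_*\mu)\,\eta_{s_2,s_1}
 =K^s(\mu')K^s(\varphi'_*\mu)\,\eta_{s_1,s}\,\eta_{s_2,s_1}
 =K^s(\mu'\circ\varphi'_*\mu)\,\eta_{s_2,s}.
\]
So $\mathcal K$ is a functor. By Lemmas~\ref{lem:marked} and~\ref{lem:Ks}, it
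is essentially surjective, and bijective on the arrows $x\to x'$ with given
$\varphi$.
\end{proof}

\section{From gauge transformations to bimodules}\label{sec:quant}

We now identify $\sP^+(\jd)$ with the Picard groupoid. The fiberwise product
on $J\fl$ induced by a star product is again written $\star$.

\subsection{Inner gauge transformations}

For $f\in\Gamma^\infty(J)\fl$, the equation $\dot v(t)=v(t)\star f$ with
$v(0)=1$ can be solved order by order. Its value $\Exp(f)=v(1)$ has
coefficient $e^{f_0}$ in order zero. In order $r\geq1$ the coefficient is
$e^{f_0}f_r$ plus terms in $f_0,\dots,f_{r-1}$. It follows that every $v$
with $\ev v=1+O(\lambda)$ is an exponential: the series $f_0=\log v_0$
converges $y$-adically, and the other $f_r$ are found recursively.

\begin{lemma}\label{lem:inner}
If $v=\Exp(f)$, then $\exp(d_{j\star}f)=\Ad(v)\,e^{v^{-1}\star Dv}$.
\end{lemma}
\begin{proof}
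Let $T=\Ad(v(t))$ and $\beta=v(t)^{-1}\star Dv(t)$. Then
$T^{-1}\dot T=\{f,\cdot\,\}$ and $\dot\beta=Df-\{f,\beta\}$. By
\eqref{eq:prod}, the logarithmic derivative of $Te^\beta$ is the constant
$Df+\{f,\cdot\,\}=d_{j\star}f$.
\end{proof}

\subsection{The bimodule of flat sections}

Let $\mu=([L,\nabla],Te^\beta):j\star\to j\star'$ be an arrow of $\sP(\jd)$.
On $\Omega^\bullet(M,L\otimes J)\fl$ consider the connection
\[
 \mathbb D=\nabla\otimes1+1\otimes D+\beta\star(\,\cdot\,).
\]
Its curvature is $-B_\ell+D\beta+\beta\star\beta$, which is zero by
\eqref{eq:gauge}. Let $E(\mu)$ be the space of flat sections. By
Lemma~\ref{lem:gauge}, $f'\mapsto T^{-1}(jf')$ is a homomorphism from
$\A_{\star'}$ to the sections of $(J\fl,\star)$ which are flat for
$D+\{\beta,\cdot\,\}$. So $E(\mu)$ is an $(\A_{\star'},\A_\star)$-bimodule
under
\[
 f'\bullet e\bullet f=T^{-1}(jf')\star e\star jf .
\]

\begin{lemma}\label{lem:E}
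$E(\mu)$ is an equivalence bimodule with classical limit $[L]$. Its class
depends only on the arrow $\mu$, and $E(\mu')\otimes E(\mu)\cong E(\mu'\mu)$.
\end{lemma}
\begin{proof}
In a local frame of $L$, the order-zero part of $\mathbb D$ is
$\mathbb D_0=D+\alpha$, with $\alpha$ a $D$-closed $J$-valued one-form.
Writing $\alpha=Dw$ with $\ev w=0$ gives $\mathbb D_0=e^{-w}\circ D\circ e^w$.
Thus $\mathbb D_0$ defines a fine resolution of a sheaf which $\ev$
identifies with the sheaf of sections of $L$. In particular, $\mathbb D_0$
has no first cohomology on $M$, so every $\mathbb D_0$-flat section extends
order by order to a $\mathbb D$-flat one. Hence
$\ev:E(\mu)\to\Gamma^\infty(L)\fl$ is bijective. It exhibits $E(\mu)$ as a
bimodule deformation of $\Gamma^\infty(L)$, and B2) applies.

Isomorphic pairs $(L,\nabla)$ give isomorphic bimodules, and the two sides of
\eqref{eq:rel} give the same $\mathbb D$ and $T$. By Lemma~\ref{lem:inner},
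an element of $N_{j\star}$ changes $(T,\beta)$ to
$(T\Ad(v),\,v^{-1}\star\beta\star v+v^{-1}\star Dv)$. The map
$e\mapsto v^{-1}\star e$ is then an isomorphism of the two bimodules.

For composable arrows consider $e'\otimes e\mapsto\bar e\star e$, where
$\bar e=T^{-1}e'$. Abbreviate the tensor product connections by $D$. By
\eqref{eq:gauge},
\[
 D\bar e=-\{\beta,\bar e\}-(T^{-1}\beta')\star\bar e,\qquad\text{so}\qquad
 D(\bar e\star e)=-(T^{-1}\beta'+\beta)\star\bar e\star e .
\]
In view of \eqref{eq:prod}, we obtain a bimodule map
$E(\mu')\otimes_{\A_{\star'}}E(\mu)\to E(\mu'\mu)$. Modulo $\lambda$ it is
the isomorphism
$\Gamma^\infty(L')\otimes_\A\Gamma^\infty(L)\to\Gamma^\infty(L'\otimes L)$.
Both sides are finitely generated projective right modules, hence
$\lambda$-adically complete and torsion free. So the map is bijective.
\end{proof}

A diffeomorphism gives an isomorphism
$\varphi_*:\A_\star\to\A_{\varphi_*\star}$, and we put
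$E(\mu,\varphi)=[E(\mu)]\otimes[\varphi_*]$. The construction of $E(\mu)$ is
natural under diffeomorphisms. So $E$ is a functor on the full subgroupoid of
$\sP^+(\jd)$ with objects $j\star$, and $\cl_*E(\mu,\varphi)=[L]\varphi$.

\begin{proposition}\label{prop:quant}
$E$ maps the arrows $j\star\to j\star'$ of $\sP^+(\jd)$ bijectively onto
$\Bim(\star',\star)$.
\end{proposition}
\begin{proof}
For an equivalence $T$ of star products we have $[E(1,jT)]=[T]$, directly
from the definition.

Let $Y\in\Bim(\star',\star)$ have classical limit $[L]\varphi$, and choose
$\ell$ over $[L]$. By \eqref{eq:j}, the Maurer--Cartan element
$j(\varphi_*\star)+B_\ell$ is gauge equivalent to some $j\star''$. This gives
an arrow $\nu:j\star\to j\star''$ with $\cl_*E(\nu)=[L]\varphi$. By B1) and
B3), $Y\otimes E(\nu)^{-1}=[T]$ for an equivalence $T$. So $Y$ lies in the
image of $E$.

For injectivity, let $\nu:j\star\to j\star$ satisfy $E(\nu)=1$. Its
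diffeomorphism and line bundle are trivial, so $\nu=(1,jT)$ for a
self-equivalence $T$, by \eqref{eq:arrows} and \eqref{eq:j}. By B3),
$T=\Ad(u)$ for an invertible $u\in\A_\star$. Write $ju=u\,v$, where the
factor $u$ is regarded as constant along the fibers of $J$, and hence
central. Then $\ev v=1$, $\Ad(v)=jT$ and $v^{-1}\star Dv=-u^{-1}du$, with
$u^{-1}$ the pointwise inverse. By Lemma~\ref{lem:inner},
$jT\,e^{-u^{-1}du}\in N_{j\star}$. Since $u^{-1}du\in\Lambda$, the arrow
$\nu$ is the identity.
\end{proof}

\section{From Poisson symmetries to gauge transformations}\label{sec:class}

In this section we describe $\sP^+(\jt)$ in terms of $\G$.

\subsection{Pointed gauge transformations}

Call $\xi\in\jt^0$ \emph{pointed} if $\ev\xi=0$. The pointed elements form a
Lie subalgebra. The corresponding group of \emph{pointed gauge
transformations} consists of the $Te^\beta$ with $\ev\circ T=\ev$ and
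$\ev\beta=0$.

\begin{lemma}\label{lem:inf}
Let $\xi=W+\alpha\in\jt^0$, with $W$ of form degree zero and $\alpha$ of form
degree one. If $d_{j\pi}\xi$ has form degree zero, then
\[
 \xi=jX+d_{j\pi}f,\qquad X=\ev W+\pi^\sharp(\ev\alpha),
\]
where $f$ is determined by $Df=\alpha$ and $\ev f=0$.
\end{lemma}
\begin{proof}
The two-form part of $d_{j\pi}\xi$ is $D\alpha$, so $f$ exists. From
$\ev f=0$ we get $\ev\alpha=-\ev(\partial_{y^i}f)\,dx^i$, and therefore
$\ev\{f,\cdot\,\}=-\pi^\sharp(\ev\alpha)$. The element
$\xi-d_{j\pi}f=W-\{f,\cdot\,\}$ is $D$-flat, because the one-form part of
$d_{j\pi}\xi$ vanishes. It is thus the jet of its value at $y=0$, which is $X$.
\end{proof}

\begin{proposition}\label{prop:b}
Let $B\in\Omega^2(M)\fl$ be closed. There is a pointed gauge transformation
taking $j\pi+B$ to $j(\tau_B\pi)$, and all such transformations define the
same arrow $b(B,\pi)$ of $\Del(\jt)$.
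\end{proposition}
\begin{proof}
We first solve $D\beta+\frac12\{\beta,\beta\}=B$ with $\ev\beta=0$. Suppose
that the error $\rho=D\beta+\frac12\{\beta,\beta\}-B$ is $O(\lambda^n)$. The
Bianchi identity $D\rho+\{\beta,\rho\}=0$ shows that $D\rho_n=0$, so
$\rho_n=D\alpha$. We may assume $\ev\alpha=0$, after adding
$D(s(\ev\alpha))$ for a splitting $s$. Replacing $\beta$ by
$\beta-\lambda^n\alpha$ makes the error $O(\lambda^{n+1})$.

The connection $D_\beta=D+\{\beta,\cdot\,\}$ is flat, since $B$ is central,
and it equals $D$ modulo $\lambda$. If a flat connection has the form
$D+\lambda^nA+O(\lambda^{n+1})$ with $n\geq1$, then $A=DW$ with $\ev W=0$,
and conjugation by $e^{\lambda^nW}$ removes $A$. By induction we find a
pointed $T$ with $T^{-1}\circ D\circ T=D_\beta$. Now $Te^\beta\cdot(j\pi+B)$
is a Maurer--Cartan element of form degree zero. So it equals $j\pi'$ for a
formal Poisson structure $\pi'$.

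To compute $\pi'$, write $\beta=c_{ik}\,y^kdx^i+O(y^2)$ in a chart. At $y=0$
the equation for $\beta$ becomes the matrix identity
\[
 c-c^{\mathsf t}+c\,\pi\,c^{\mathsf t}=B .
\]
The section $T^{-1}jf=f+p_ky^k+O(y^2)$ is $D_\beta$-flat, which at $y=0$ says
that $(1-c\pi)p=df$. Since $\pi'(df,dg)=\ev\{T^{-1}jf,T^{-1}jg\}$, we obtain
\[
 \pi'=(1+\pi c^{\mathsf t})^{-1}\pi\,(1-c\pi)^{-1}
 =\pi\bigl((1-c\pi)(1+c^{\mathsf t}\pi)\bigr)^{-1}=\pi(1-B\pi)^{-1}.
\]

Finally, two pointed solutions differ by a factor $e^\xi$ with $\xi$ pointed
and $d_{j\pi'}\xi=0$. Lemma~\ref{lem:inf} gives $e^\xi\in N_{j\pi'}$.
\end{proof}

\begin{lemma}\label{lem:rules}
The following identities hold in $\Del(\jt)$.
\begin{enumerate}
\item[i)] $b(B',\tau_B\pi)\,b(B,\pi)=b(B+B',\pi)$ and
 $\varphi_*b(B,\pi)=b(\varphi_*B,\varphi_*\pi)$.
\item[ii)] $b(-da,\pi)\,e^a=jh_{a,\pi}$ for all $a\in\Omega^1(M)\fl$.
\item[iii)] If $\Phi=e^X$ and $a=-\int_0^1e^{t\Lie_X}i_XB\,dt$, then
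 $b(\Phi B,\Phi\pi)\,j\Phi\,e^a=j\Phi\;b(B,\pi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part i) follows from the uniqueness in Proposition~\ref{prop:b}.

For ii), run the construction of Proposition~\ref{prop:b} for $B=-t\,da$,
choosing all primitives by fixed linear maps. This gives a path $b_t$ of
pointed transformations with $b_0=1$. The path $k_t=b_te^{ta}$ takes $j\pi$
to $j\pi_t$, with $\pi_t$ as in \eqref{eq:moser}. Hence
$\xi_t=\dot k_tk_t^{-1}$ satisfies $d_{j\pi_t}\xi_t=-j\dot\pi_t$, and
$\xi_t-a$ is pointed. By Lemma~\ref{lem:inf},
\[
 \xi_t=j(\pi_t^\sharp a)+d_{j\pi_t}f_t
\]
for a path $f_t$. Applying $d_{j\pi_t}$ gives
$\dot\pi_t=\Lie_{\pi_t^\sharp a}\pi_t$, so $h_t\pi=\pi_t$. The path
$w_t=(jh_t)^{-1}k_t$ then satisfies
$\dot w_tw_t^{-1}=d_{j\pi}\bigl((jh_t)^{-1}f_t\bigr)$, and
Lemma~\ref{lem:path} proves ii).

For iii), consider the derivation $\Theta=Di_X+i_XD$ of $\jt$ and the DGLA
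automorphisms $\rho_t=e^{t\Theta}$. They fix all jets and act on $\fz$ by
$e^{t\Lie_X}$. Let $b$ be a pointed representative of $b(B,\pi)$. Then
$\rho_t(b)=T_te^{\beta_t}$ takes $j\pi+B_t$ to $j(\tau_B\pi)$, where
$B_t=e^{t\Lie_X}B$. Put $f_t=i_X\beta_t$. From \eqref{eq:gauge} we get
\begin{align*}
 T_t^{-1}\dot T_t&=i_X(T_t^{-1}\circ D\circ T_t-D)=\{f_t,\cdot\,\},\\
 \dot\beta_t&=Df_t+i_XD\beta_t=Df_t+i_XB_t-\{f_t,\beta_t\}.
\end{align*}
Let $a_t=-\int_0^ti_XB_{t'}\,dt'$ and $g_t=\rho_t(b)e^{a_t}$. By
\eqref{eq:prod}, $g_t^{-1}\dot g_t=Df_t+\{f_t,\cdot\,\}=d_{j\pi}f_t$. So
Lemma~\ref{lem:path} gives
\begin{equation}\label{eq:rho}
 \rho_1(b)\,e^a=b(B,\pi)\quad\text{in }\Del(\jt).
\end{equation}
On sections of $J$, the commuting operators $\Theta$ and $jX$ have the sum
\[
 X^i(x)\,\partial_{x^i}+\bigl(X^i(x+y)-X^i(x)\bigr)\partial_{y^i}.
\]
It follows that $\ev\circ j\Phi\circ\rho_1=\Phi\circ\ev$ on $J$-valued forms.
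Hence $j\Phi\,\rho_1(b)\,(j\Phi)^{-1}$ is pointed. It takes
$j(\Phi\pi)+\Phi B$ to $j(\Phi\tau_B\pi)$, so it represents
$b(\Phi B,\Phi\pi)$. Together with \eqref{eq:rho}, this proves iii).
\end{proof}

\subsection{The arrows defined by $\G$}

For $\gamma=\Phi\ell\varphi\in\G$ we define an arrow of $\sP^+(\jt)$ by
\[
 \Psi(\gamma,\pi)
 =\bigl((\ell,\ j\Phi\;b(B_\ell,\varphi_*\pi)),\ \varphi\bigr):
 j\pi\longrightarrow j(\gamma\pi).
\]

\begin{proposition}\label{prop:class}
\begin{enumerate}
\item[i)] $\Psi(\gamma'\gamma,\pi)=\Psi(\gamma',\gamma\pi)\Psi(\gamma,\pi)$.
\item[ii)] Every arrow $j\pi\to j\pi'$ equals $\Psi(\gamma,\pi)$ for some
 $\gamma$ with $\gamma\pi=\pi'$.
\item[iii)] For $\gamma\in\G_\pi$, the arrow $\Psi(\gamma,\pi)$ is the
 identity if and only if $\gamma\in\I_\pi$.
\item[iv)] $\I_\pi\cap\Aut(\A\fl)
 =\{e^{\pi^\sharp c}e^{\pi^\sharp df}\mid c\in\Lambda,\ f\in\A\fl\}$.
\end{enumerate}
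\end{proposition}
\begin{proof}
By definition, $\Psi(\Phi\ell\varphi,\pi)$ is the composition of the arrows
attached to $\varphi$, $\ell$ and $\Phi$. By Lemma~\ref{lem:rules}\,i), $\Psi$
is multiplicative on each of the three subgroups and respects conjugation by
$\Diff(M)$. The remaining relation in $\G$ is $\Phi\ell=(\ell\ell_a)\Phi$,
with $a$ as in \eqref{eq:flux}. It is respected by \eqref{eq:rel} and
Lemma~\ref{lem:rules}\,iii). This proves i).

Given an arrow $((\ell,g),\varphi):j\pi\to j\pi'$, the arrow
$g\,b(B_\ell,\varphi_*\pi)^{-1}$ joins two jets. By \eqref{eq:j} it equals
$j\Phi$ for some $\Phi\in\FDiff(M)$, which proves ii).

By Lemma~\ref{lem:rules}\,ii) and \eqref{eq:rel},
$\Psi(\ell_a,\pi)=\Psi(h_{a,\pi},\pi)$. So $\Psi$ is trivial on $\I_\pi$.
Conversely, suppose that $\Psi(\gamma,\pi)$ is the identity. Then
$\gamma=\Phi\ell_a$ for some $\Phi$ and $a$, and so
$\gamma=\Phi'\cdot h_{a,\pi}^{-1}\ell_a$ with $\Phi'\in\FDiff(M)$ and
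$\Psi(\Phi',\pi)$ the identity. By \eqref{eq:arrows}, $j\Phi'=e^c$ in
$\Del(\jt)$ for some $c\in\Lambda$. By Lemma~\ref{lem:rules}\,ii),
$e^c=j(e^{\pi^\sharp c})$. As the functor \eqref{eq:j} is faithful,
\[
 \Phi'=e^{\pi^\sharp c}e^{\pi^\sharp df}\quad\text{for some }f\in\A\fl .
\]
Since $\ell_c=\ell_{df}=1$, both factors are inverses of generators of
$\I_\pi$. This proves iii). Taking $\gamma\in\Aut(\A\fl)$ and $a=0$ in the
same argument proves iv).
\end{proof}

\section{The Picard group of a star product}\label{sec:pic}

\subsection{The main theorem}

Fix a splitting $s$. Using \eqref{eq:j}, choose for each $\pi$ a star product
$\star_\pi$ and a gauge transformation $w_\pi:K^s(j\pi)\to j\star_\pi$. Then
$[\pi]\mapsto[\star_\pi]$ is a bijection of equivalence classes, independent
of $s$ by Lemma~\ref{lem:eta}. It is Kontsevich's classification, as
globalized in \cite{Dol,BDW}. In particular, any given star product can be
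taken as $\star_\pi$ for a suitable $\pi$. If
$\pi=i\lambda\sigma+O(\lambda^2)$, then $\star_\pi$ quantizes $\sigma$ in the
convention of \cite{BW}.

\begin{theorem}\label{thm:main}
There are classes $Q(\gamma,\pi)\in\Bim(\star_{\gamma\pi},\star_\pi)$, for
all $\gamma\in\G$ and all formal Poisson structures $\pi$ on $M$, with the
following properties.
\begin{enumerate}
\item[i)] $Q(\gamma'\gamma,\pi)=Q(\gamma',\gamma\pi)\otimes Q(\gamma,\pi)$
 and $\cl_*Q(\gamma,\pi)=\cl(\gamma)$.
\item[ii)] For all $\pi$ and $\pi'$, the map $\gamma\mapsto Q(\gamma,\pi)$
 induces a bijection
 \[
  \{\gamma\in\G\mid\gamma\pi=\pi'\}\big/\I_\pi
  \ \longrightarrow\ \Bim(\star_{\pi'},\star_\pi).
 \]
\end{enumerate}
In particular, $\I_\pi$ is normal in $\G_\pi$, and
\[
 \Pic(\A_{\star_\pi})\cong\G_\pi/\I_\pi
\]
as groups, with $\cl_*$ corresponding to $\cl$.
\end{theorem}
\begin{proof}
Put
\[
 Q(\gamma,\pi)
 =E\bigl(w_{\gamma\pi}\circ\mathcal K(\Psi(\gamma,\pi))\circ w_\pi^{-1}\bigr).
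\]
Each of $\Psi$, $\mathcal K$ and $E$ respects composition and the class
$[L]\varphi$, which gives i). By Proposition~\ref{prop:class}, $\Psi$
identifies the quotient in ii) with the set of arrows $j\pi\to j\pi'$ in
$\sP^+(\jt)$. Propositions~\ref{prop:form} and~\ref{prop:quant} identify
this set with $\Bim(\star_{\pi'},\star_\pi)$.
\end{proof}

\subsection{The kernel of $\cl_*$ and outer automorphisms}

Consider the Lie algebras
\[
 Z_\pi=\{X\in\lambda\Gamma^\infty(TM)\fl\mid\Lie_X\pi=0\},\qquad
 \fh_\pi=Z_\pi\big/\{\pi^\sharp df\mid f\in\A\fl\}.
\]
For $X\in Z_\pi$ and a closed one-form $c$ we have
$[X,\pi^\sharp c]=\pi^\sharp d(i_Xc)$. Hence $\pi^\sharp$ maps
$2\pi iH^1(M,\Z)$ into the center of $\fh_\pi$. The same identity shows that
\[
 e^Xe^{\pi^\sharp c}=e^{X+\pi^\sharp(c+dk)},
\]
where the function $k=k(X,c)$ is given by the Baker--Campbell--Hausdorff
series. Modulo $\lambda^{n+1}$, it depends only on $c$ modulo $\lambda^n$. So
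$c\mapsto c+dk$ permutes each de Rham class, and
\begin{equation}\label{eq:cosets}
 e^X\exp(\pi^\sharp\Lambda)=\exp(X+\pi^\sharp\Lambda).
\end{equation}
In particular, the group in Proposition~\ref{prop:class}\,iv) is
$\exp(\pi^\sharp\Lambda)$.

\begin{theorem}\label{thm:ker}
For every formal Poisson structure $\pi$ there are group isomorphisms
\[
 \ker(\cl_*)\cong\frac{\fh_\pi}{\pi^\sharp\bigl(2\pi iH^1(M,\Z)\bigr)},
 \qquad
 \mathrm{Out}(\A_{\star_\pi})\cong
 \frac{\{\psi\in\Aut(\A\fl)\mid\psi\pi=\pi\}}{\exp(\pi^\sharp\Lambda)},
\]
where the first quotient carries the Baker--Campbell--Hausdorff product.
\end{theorem}
\begin{proof}
The group $\mathrm{Out}(\A_{\star_\pi})$ consists of the classes in the
Picard group which are free of rank one as right modules
\cite[Prop.~2.3]{BW}. By uniqueness of deformations of projective modules
\cite[Sec.~3.1]{BW}, these are the classes with $[L]=0$. They are represented
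by elements $\psi\ell_a\in\G_\pi$ with $\psi\in\Aut(\A\fl)$, and $\psi\ell_a$
is congruent to $\psi h_{a,\pi}$ modulo $\I_\pi$. So the second isomorphism
follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:class}\,iv).
Restricting to $\varphi=\id$ gives
$\ker(\cl_*)\cong\exp(Z_\pi)/\exp(\pi^\sharp\Lambda)$, and \eqref{eq:cosets}
yields the first isomorphism.
\end{proof}

For $\pi=i\lambda\sigma$ we have $\fh_\pi=i\lambda H^1_\sigma(M,\C)\fl$. So
\eqref{eq:BW} holds for these star products with no further assumption. In
general, the higher terms of $\pi$ matter.

\begin{corollary}\label{cor:inj}
Let $\pi=i\lambda\sigma+O(\lambda^2)$. If $H^1_\sigma(M,\C)=0$, then $\cl_*$
is injective. If $H^1(M,\Z)$ is finitely generated, then $\cl_*$ is injective
if and only if $\fh_\pi=0$.
\end{corollary}
\begin{proof}
The lowest coefficient of any $X\in Z_\pi$ is a Poisson vector field for
$\sigma$. If all such fields are Hamiltonian, we can remove the coefficients
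of $X$ one at a time by subtracting terms $\pi^\sharp df$, so $\fh_\pi=0$.
The second claim holds because a nonzero complex vector space is uncountable.
\end{proof}

\begin{example}
We show that the first statement of Corollary~\ref{cor:inj} has no converse.
Let $M=S^2\times\R$, with coordinate $t$ on $\R$. Let $\omega_0$ be an area
form on $S^2$ of total area one, and let $\sigma$ be its inverse, viewed as a
Poisson tensor on $M$. The fields $v(t)\partial_t$ show that
$H^1_\sigma(M,\C)$ is infinite dimensional. Take
\[
 \pi=p^{-1}\sigma=i\lambda\sigma+O(\lambda^2),\qquad
 p=\frac1{i\lambda}+2\pi i\,t .
\]

A formal Poisson structure tangent to the spheres, with leading term
$i\lambda\sigma$, has Casimir algebra $C^\infty(\R)\fl$. It also has a
\emph{period}, the integral of its inverse over the spheres, and the period
of $\pi$ is $p$. A class $\ell$ of degree $n$ lowers the period by
$2\pi in$. If $e^X$ relates two such structures, then $e^X$, and hence $X$,
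preserves the Casimir algebra. So $X=v(t)\partial_t+Y$ with $Y$ tangent to
the spheres, and by Stokes' theorem $e^X$ acts on the period as
$e^{v\partial_t}$.

Now let $e^X\ell\varphi\in\G_\pi$. Then $\varphi$ preserves $\sigma$, so
$\varphi^{-1}(x,t)=(\varphi_t(x),\psi(t))$ with $\varphi_t\in\Sympl(S^2)$.
Comparing periods gives $e^{v\partial_t}(\psi(t)-n)=t$. Therefore
$\psi(t)=t+n$ and $v=0$. Conversely, every such $\varphi$ occurs, with $X=0$
and $B_\ell=2\pi in\,\omega_0$. Since $v=0$, each $X\in Z_\pi$ is a smooth
family of symplectic vector fields on $S^2$, and is thus Hamiltonian. So
$\fh_\pi=0$, the map $\cl_*$ is injective, and
\[
 \Pic(\A_{\star_\pi})\cong C^\infty(\R,\Sympl(S^2))\rtimes\Z .
\]
Every class in $H^2(M,\Z)=\Z$ occurs in a classical limit here. By
\cite[Thm.~7.9]{BW}, this cannot happen on a symplectic manifold with
$H^2(M,\Z)=\Z$.
\end{example}

\subsection{The extension of the image by the kernel}

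Suppose first that $\pi=i\lambda\sigma+O(\lambda^2)$ with $\sigma$
nondegenerate. The inverse matrix $\omega=\pi^{-1}$ is a closed form in
$\lambda^{-1}\Omega^2(M)\fl$, and $\tau_B$ replaces $\omega$ by $\omega-B$.
In this case no quotient is needed.

\begin{theorem}\label{thm:sympl}
For a symplectic star product $\star_\pi$, the Picard group is isomorphic to
the subgroup
\[
 \{\ell\varphi\mid\varphi_*\omega-\omega=B_\ell\}
 \subseteq\PicN(M)\rtimes\Diff(M).
\]
In particular, for $\pi=i\lambda\sigma$ it is
$H^1(M,\C\fl^\times)\rtimes\Sympl(M)$.
\end{theorem}
\begin{proof}
The subgroup in question is $\G_\pi\cap(\PicN(M)\rtimes\Diff(M))$. We show
that it maps bijectively onto $\G_\pi/\I_\pi$.

Adding $\lambda^na'$ to $a$ changes $\log h_{a,\pi}$ by
$i\lambda^{n+1}\sigma^\sharp a'+O(\lambda^{n+2})$. As $\sigma^\sharp$ is
invertible, every formal diffeomorphism equals $h_{a,\pi}$ for some $a$. So
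any $\gamma\in\G_\pi$ can be written as $\gamma'h_{a,\pi}$ with
$\gamma'\in\PicN(M)\rtimes\Diff(M)$, and it is congruent to $\gamma'\ell_a$
modulo $\I_\pi$. This proves surjectivity.

If $\ell\varphi\in\I_\pi$, then $\varphi=\id$ and $\ell=\ell_a$. Since
$\ell_a$ fixes $\omega$, the form $a$ is closed, so
$e^{\pi^\sharp a}=h_{a,\pi}\in\I_\pi$. By Proposition~\ref{prop:class}\,iv)
and \eqref{eq:cosets}, $\pi^\sharp a\in\pi^\sharp\Lambda$. Hence
$a\in\Lambda$ and $\ell=1$.

For $\pi=i\lambda\sigma$, the form $\varphi_*\omega-\omega$ has only a term
of order $\lambda^{-1}$, while $B_\ell$ has none. So both vanish, which means
that $\varphi$ is symplectic and $\ell$ is flat. Flat classes are classified
by their holonomy in $\C\fl^\times$.
\end{proof}

Our last example uses the group law of Theorem~\ref{thm:main} for a
degenerate Poisson structure.

\begin{example}
Let $M=\R^3/\Z^3$, with coordinates $x,y,z$, and let
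$\pi=i\lambda\,\partial_x\wedge\partial_y$. Choose $\ell$ with
$B_\ell=2\pi i\,dx\wedge dz$. Since the matrix product $\pi B_\ell\pi$
vanishes, $\ell\in\G_\pi$. Let $\varphi\in\G_\pi$ be the translation
$z\mapsto z+\theta$, with $\theta\notin\Z$. The classical limits of $\ell$
and $\varphi$ commute. We claim that they have no commuting lifts to
$\Pic(\A_{\star_\pi})$.

Formula \eqref{eq:flux} applies equally to the flow of $-\theta\partial_z$.
It gives
\[
 \varphi\ell\varphi^{-1}\ell^{-1}=\ell_a\equiv e^{\pi^\sharp a}
 \pmod{\I_\pi},\qquad a=-2\pi i\,\theta\,dx .
\]
For $X=i\lambda X_1+O(\lambda^2)$ in $Z_\pi$, put
$\chi(e^X)=\int_Mdy(X_1)\,dx\,dy\,dz$. By Theorem~\ref{thm:ker}, this defines
a homomorphism
\[
 \chi:\ker(\cl_*)\longrightarrow\C/2\pi i\Z .
\]
It is invariant under conjugation by the translation $\varphi$. It is also
invariant under conjugation by $\ell$. Indeed, by \eqref{eq:flux},
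$\ell e^X\ell^{-1}=\ell_{a'}e^X\equiv h_{a',\pi}e^X$ with $a'=O(\lambda)$,
and then $h_{a',\pi}=\id+O(\lambda^2)$. Hence the value of $\chi$ on the
commutator of two lifts does not depend on the lifts. This value is
$-2\pi i\theta$, which is nonzero in $\C/2\pi i\Z$. So the extension
\eqref{eq:ext} does not split.
\end{example}

\end{document}
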